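\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\rH}{\tilde H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the continuity of Darboux injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an injection $f:X\to Y$ which sends connected sets to connected sets is continuous in each of two cases:
\begin{itemize}
\item $X$ is a connected metrizable space and $Y$ is a $1$-manifold;
\item $X$ is a closed $n$-manifold and $Y$ is a manifold of dimension at most $n$.
\end{itemize}
This contains the theorem of I.~Banakh and T.~Banakh on Darboux injections into manifolds of dimension at most $3$. From algebraic topology we need only the singular Mayer--Vietoris sequence for open sets and the fundamental class modulo $2$.
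\end{abstract}
\maketitle

\section{Introduction}

A function between topological spaces is called {\em Darboux} if it sends connected sets to connected sets. The study of such functions on manifolds was prompted by a question of Willie Wong \cite{Wong}.

\begin{problem}\label{prob}
Must a Darboux bijection of $\IR^n$ onto itself be a homeomorphism?
\end{problem}

By results of Tanaka \cite{Tan} and of Pervin and Levine \cite{PL}, the answer is yes when the inverse is also Darboux. I.~Banakh and T.~Banakh \cite{BB} showed that for certain compact domains no assumption on the inverse is needed.

As in their paper, {\em manifolds} are metrizable, have positive dimension and may have boundary. A manifold is {\em closed} if it is compact and has no boundary. A {\em rational homology $3$-sphere} is a closed manifold with the same rational homology groups as $S^3$.

\begin{theorem}[Banakh--Banakh]\label{t:BB}
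Let $X,Y$ be metrizable spaces such that
\begin{enumerate}
\item $X$ is compact and connected and $Y$ is a $1$-manifold, or
\item $X$ is a closed $2$-manifold and $Y$ is a $2$-manifold, or
\item $X$ is a rational homology $3$-sphere and $Y$ is a $3$-manifold.
\end{enumerate}
Then every Darboux injection $f:X\to Y$ is continuous.
\end{theorem}

Our purpose is to prove this theorem more simply. The argument yields a stronger statement at no extra cost.

\begin{theorem}\label{t:main}
Let $X,Y$ be metrizable spaces such that
\begin{enumerate}
\item $X$ is connected and $Y$ is a $1$-manifold, or
\item $X$ is a closed $n$-manifold and $Y$ is an $m$-manifold with $m\le n$.
\end{enumerate}
Then every Darboux injection $f:X\to Y$ is continuous.
\end{theorem}

The two parts are Corollaries~\ref{c:1} and~\ref{c:n}, proved in Sections~\ref{s:1} and~\ref{s:n}. Part (1) contains Theorem~\ref{t:BB}(1). Part (2) contains Theorem~\ref{t:BB}(2) and (3), since a closed manifold with $H_3(X;\IQ)\ne0$ has dimension at least $3$.

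A continuous bijection between compact metrizable spaces is a homeomorphism. So we also obtain the analogue of Problem~\ref{prob} for closed manifolds, which was asked in \cite[Problems 1.7 and 1.8]{BB} for the $3$-torus and the $4$-sphere.

\begin{corollary}
Every Darboux bijection of a closed manifold onto itself is a homeomorphism.
\end{corollary}

The proof in \cite{BB} passes {\em continuity} from each dimension to the next. Dimension one is handled by hyperspaces and the Hahn--Mazurkiewicz Theorem. The later steps use spheres drawn through convergent sequences, a computation of \v Cech cohomology by means of Eilenberg--MacLane complexes and neighborhood retracts, Poincar\'e duality, and a separate proof that $f^{-1}$ is continuous.

We avoid all of this by passing only {\em surjectivity} from each dimension to the next. That induction starts from the trivial dimension $0$ and cuts only by hyperplanes (Lemma~\ref{l:onto}). It shows that the preimage of a small sphere in $Y$ is compact, and continuity then follows from the local connectedness of $X$. The case of a $1$-manifold $Y$ is settled independently, by the pigeonhole principle. We do not treat Problem~\ref{prob} itself, nor the more general ranges called varieties in \cite{BB}.

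Several ideas below are borrowed. From \cite{BB} we take the plan of pulling back a separating sphere, finding a closed separator in its preimage, and descending in dimension. A minimal separator and the Mayer--Vietoris sequence already appear there in dimension $3$. Minimal carriers of cohomology classes belong to the classical theory of Cantor manifolds, and Lemma~\ref{l:cut} is a version for singular cohomology of a known fact; see \cite[Lemma 2.1]{Val}. We prove it in full. I also recall, but cannot cite or verify, an informal note that treats closed manifolds of all dimensions by minimal carriers of \v Cech classes and Alexander--Lefschetz duality. I therefore claim no priority for the higher-dimensional statement or for applying carriers to Darboux maps. The contribution of this paper is the simplified proof.

\section{Darboux injections into 1-manifolds}\label{s:1}

Here we establish Theorem~\ref{t:main}(1). The first two lemmas will serve again in Section~\ref{s:n}.

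For an open set $B$ we write $\partial B=\bar B\setminus B$. A connected set that meets $B$ and misses $\partial B$ is contained in $B$. The space $\IR^0$ has one point and the sphere $S^0$ has two. Note that a Darboux injection remains one after restriction to a subspace or composition with a topological embedding.

\begin{lemma}\label{l:ball}
Let $Y$ be an $m$-manifold and $m\le n$. For each neighborhood $O$ of a point $y\in Y$ there is an open set $B\ni y$ such that $\bar B\subset O$ and $\partial B$ embeds into $S^{n-1}$.
\end{lemma}

\begin{proof}
Identify an open neighborhood of $y$, contained in $O$, with an open subset $G$ of a closed half-space $\IR^m_+$. Take $r>0$ so small that the compact set $\{z\in\IR^m_+:\|z-y\|\le r\}$ lies in $G$. This set is closed in $Y$. So for $B=\{z\in\IR^m_+:\|z-y\|<r\}$ we have $\bar B\subset O$, and $\partial B$ lies in a copy of $S^{m-1}\subset S^{n-1}$.
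\end{proof}

\begin{lemma}\label{l:open}
Let $f:X\to Y$ be Darboux and $B\subset Y$ be open. If all components of $X\setminus f^{-1}(\partial B)$ are open in $X$, then so is $f^{-1}(B)$.
\end{lemma}

\begin{proof}
The image of such a component is connected and misses $\partial B$, so it lies in $B$ as soon as it meets $B$. Hence $f^{-1}(B)$ is a union of components of $X\setminus f^{-1}(\partial B)$.
\end{proof}

\begin{lemma}\label{l:two}
Let $f$ be a Darboux injection of a connected metrizable space $X$ into a $1$-manifold. Then for every $x\in X$ the space $X\setminus\{x\}$ has at most two components.
\end{lemma}

\begin{proof}
Otherwise $X\setminus\{x\}$ splits into three disjoint non-empty open sets $U_1,U_2,U_3$. Each set $C_i=U_i\cup\{x\}$ is closed in $X$. It is also connected: a relatively clopen subset of $C_i$ that misses $x$ is closed in $C_i$ and open in $U_i$, hence clopen in $X$, hence empty.

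Pick points $u_i\in U_i$. Lemma~\ref{l:ball} gives an open set $B\ni f(x)$ that contains none of the points $f(u_i)$ and has $|\partial B|\le2$. Each connected set $f(C_i)$ meets both $B$ and its complement, so it meets $\partial B$. Since $f(x)\notin\partial B$, the three disjoint sets $f(U_i)$ all meet $\partial B$. This contradicts $|\partial B|\le 2$.
\end{proof}

\begin{corollary}\label{c:1}
Every Darboux injection $f$ of a connected metrizable space $X$ into a $1$-manifold $Y$ is continuous.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:ball}, the open sets $B$ with $|\partial B|\le 2$ form a base of $Y$. For such a set, $F=f^{-1}(\partial B)$ has at most two points. Remove them one at a time, each time applying Lemma~\ref{l:two} to the component that contains the point. This shows that the open set $X\setminus F$ has at most three components. Being finite in number, they are open. By Lemma~\ref{l:open}, $f^{-1}(B)$ is open.
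\end{proof}

\section{Carriers in manifolds}\label{s:car}

Throughout this section $X$ is a connected closed $n$-manifold with a compatible metric $d$. For an open set $U\subset X$ and $k\ge0$, let $\rH^k(U)$ be the reduced singular cohomology group with coefficients in $\IZ_2=\IZ/2\IZ$. Thus $\rH^0(U)$ consists of the locally constant functions $U\to\IZ_2$ modulo constants, and $\rH^k(\emptyset)=0$. The restriction of a class $\alpha$ to a smaller open set $V$ is denoted by $\alpha|V$. We use two textbook facts.

\begin{itemize}
\item[(MV)] For open sets $U_1,U_2\subset X$ and $k\ge1$ the Mayer--Vietoris sequence
$$\rH^{k-1}(U_1\cap U_2)\overset{\delta}{\longrightarrow}\rH^k(U_1\cup U_2)\longrightarrow\rH^k(U_1)\oplus\rH^k(U_2)$$
is exact, and $\delta$ commutes with restriction to smaller open sets $V_i\subset U_i$.
\item[(FC)] The group $\rH^n(X)$ contains a non-zero class whose restriction to $X\setminus\{x\}$ is zero for every $x\in X$.
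\end{itemize}

For (MV) see \cite[\S3.1]{Hat}. When $k=1$, the unreduced connecting map kills the constants, so (MV) holds even if $U_1\cap U_2$ is empty.

Fact (FC) is the dual form of \cite[Theorem 3.26(a)]{Hat}, which says that the map $H_n(X;\IZ_2)\to H_n(X,X\setminus\{x\};\IZ_2)\cong\IZ_2$ is an isomorphism. Indeed, by exactness the map $H_n(X\setminus\{x\};\IZ_2)\to H_n(X;\IZ_2)$ is then zero, and cohomology over a field is dual to homology.

\begin{definition}
A class $\alpha\in\rH^k(U)$ {\em vanishes near} a compact set $K\subset U$ if $\alpha|V=0$ for some open set $V$ with $K\subset V\subset U$.

A compact set $M\subset X$ is a {\em $k$-carrier} if there are an open set $U\supset M$ and a class $\alpha\in\rH^k(U)$ that vanishes near every proper closed subset of $M$, but not near $M$.
\end{definition}

By (FC), {\em $X$ itself is an $n$-carrier}. Also, {\em every $k$-carrier has at least two points}. Indeed, every class vanishes near the empty set, and near each point of its domain, because points have arbitrarily small contractible open neighborhoods.

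\begin{lemma}\label{l:cut}
Let $M$ be a $k$-carrier with $k\ge1$, and let $A\subset M$ be any set such that $M\setminus A$ is disconnected. Then $A$ contains a $(k-1)$-carrier.
\end{lemma}

\begin{proof}
Split $M\setminus A$ into two disjoint non-empty relatively closed sets $P_1,P_2$. The compact sets
$$M_1=\{x\in M:d(x,P_1)\le d(x,P_2)\},\qquad M_2=\{x\in M:d(x,P_2)\le d(x,P_1)\}$$
cover $M$. A point $x\in P_1$ has $d(x,P_1)=0<d(x,P_2)$, so $M_2$ misses $P_1$. Likewise $M_1$ misses $P_2$. Hence $M_1,M_2$ are proper subsets of $M$, and $K=M_1\cap M_2$ lies in $A$.

Let $\alpha\in\rH^k(U)$ witness that $M$ is a $k$-carrier. Choose open sets $U_i$ with $M_i\subset U_i\subset U$ and $\alpha|U_i=0$ for $i=1,2$. By (MV), $\alpha|(U_1\cup U_2)=\delta\beta$ for some $\beta\in\rH^{k-1}(U_1\cap U_2)$.

We claim that $\beta$ does not vanish near $K$. Suppose that $\beta|W=0$ for an open set $W$ with $K\subset W\subset U_1\cap U_2$. The disjoint compact sets $M_i\setminus W$ have disjoint open neighborhoods $O_i\subset U_i$. The open sets $V_i=O_i\cup W$ satisfy $M_i\subset V_i\subset U_i$ and $V_1\cap V_2=W$. Therefore
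$$\alpha|(V_1\cup V_2)=\delta(\beta|W)=0.$$
So $\alpha$ vanishes near $M$, and this contradiction proves the claim.

Now consider the closed subsets of $K$ near which $\beta$ does not vanish. The set $K$ is one of them. So is the intersection of any non-empty chain of them, since by compactness an open set containing the intersection contains a member of the chain. Zorn's Lemma gives a minimal such subset, and it is a $(k-1)$-carrier contained in $A$.
\end{proof}

\section{Darboux injections into $n$-manifolds}\label{s:n}

It remains to establish Theorem~\ref{t:main}(2). The whole induction is contained in the next lemma.

\begin{lemma}\label{l:onto}
A $k$-carrier $M$ in a connected closed manifold admits no Darboux injection into $\IR^k$. Consequently, every Darboux injection $M\to S^k$ is surjective.
\end{lemma}

\begin{proof}
For $k=0$ the first assertion holds because $M$ has at least two points. Let $k\ge1$, assume the assertion for $k-1$, and suppose that $g:M\to\IR^k$ is a Darboux injection. Choose an affine hyperplane $E$ that has points of $g(M)$ strictly on both sides. The set $M\setminus g^{-1}(E)$ is disconnected, because its image $g(M)\setminus E$ is. By Lemma~\ref{l:cut}, $g^{-1}(E)$ contains a $(k-1)$-carrier. On this carrier $g$ is a Darboux injection into $E\cong\IR^{k-1}$, contrary to the inductive assumption.

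The second assertion follows because $S^k$ with a point removed is homeomorphic to $\IR^k$.
\end{proof}

\begin{corollary}\label{c:n}
Every Darboux injection $f$ of a closed $n$-manifold $X$ into a manifold $Y$ of dimension at most $n$ is continuous.
\end{corollary}

\begin{proof}
The components of $X$ are open in $X$ and are themselves closed $n$-manifolds, so we may assume that $X$ is connected. Fix a point $x\in X$, a neighborhood $O$ of $f(x)$, and a second point $x'\in X\setminus\{x\}$. Lemma~\ref{l:ball} gives an open set $B\ni f(x)$ with $\bar B\subset O\setminus\{f(x')\}$ and an embedding $e:\partial B\to S^{n-1}$. Put $A=f^{-1}(\partial B)$.

The set $f(X\setminus A)$ misses $\partial B$ and contains both $f(x)\in B$ and $f(x')\notin\bar B$. So it is disconnected, and hence so is $X\setminus A$. Since $X$ is an $n$-carrier, Lemma~\ref{l:cut} gives an $(n-1)$-carrier $L\subset A$.

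By Lemma~\ref{l:onto}, $e\circ f$ maps $L$ onto $S^{n-1}$. But $e\circ f$ is injective on all of $A$, so $A=L$. Thus $A$ is compact and $X\setminus A$ is open. As $X$ is locally connected, the components of $X\setminus A$ are open. By Lemma~\ref{l:open}, $f^{-1}(B)$ is an open neighborhood of $x$, and $f$ maps it into $O$. So $f$ is continuous at $x$.
\end{proof}

\end{document}
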